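# A short proof of the Viterbo inequality for quadrilaterals and the regular hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balitskiy, Mitrofanov and Polyanskii proved Viterbo's volume–capacity inequality for Lagrangian products $K\times Q$, where $K$ is any planar convex body and $Q$ is a convex quadrilateral or an affinely regular hexagon. We give a simpler proof. The quadrilateral case follows from three applications of the trapezoid rule. The hexagon case is one chain of mixed-area inequalities.

## 1. Introduction

A *convex body* is a compact convex subset of $\mathbb R^2$ with non-empty interior. We write $|K|$ for area, and $c(K\times Q)$ for the Ekeland–Hofer–Zehnder capacity of the Lagrangian product $K\times Q\subset\mathbb R^4$.

**Theorem** ([BMP, Theorem 1.2]). *Let $Q$ be a convex quadrilateral or an affinely regular hexagon. Then every convex body $K$ satisfies*
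$$|K|\,|Q|\ \ge\ \tfrac12\,c(K\times Q)^2. \tag{V}$$

**Previous results.** Inequality (V) is a case of Viterbo's conjecture [V]. Haim-Kislev and Ostrover [HO] showed that it fails for a product of two regular pentagons. Balitskiy [B] proved it when $Q$ is a triangle or a parallelogram. The trapezoid case appears in Rudolf [R2].

To my knowledge, the only previous proof of the Theorem is that of Balitskiy, Mitrofanov and Polyanskii [BMP]. It runs as follows.

- For quadrilaterals, they pass to a generic $Q$ and use Pappus's theorem to inscribe four triangles in a square. They join the twelve vertices into four closed contours, and find a combination of the signed areas that stays constant as the triangles slide. The contours may intersect themselves, so a further lemma is needed to compare signed area with the area of the convex hull. That lemma is proved by Steiner symmetrization and winding numbers.
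- For the hexagon, they use the triangle case together with its equality cases. They slide two triangles into an extremal position, and apply a lemma on non-overlapping caps.

**What is new.** The contribution of this note is the proof in Sections 3 and 4.

- For quadrilaterals, we slice $K$ itself and apply the trapezoid rule. This needs no contours, signed areas, winding numbers or projective geometry, and no knowledge of the extremal body. All quadrilaterals are treated at once, with no limiting argument.
- For the hexagon, a single mixed-area computation works for every placement of the two triangles. It replaces the triangle case, its equality cases, the sliding step and the cap lemma.

Section 5 shows that (V) is sharp for each $Q$ in the Theorem. The paper [BMP] also lists all equality cases, omitting the case analysis. That list is not part of the Theorem, and we do not treat it.

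**Credit for ideas.** Our test triangles are the "$Q$-normal triangles" of [BMP]. The idea of averaging estimates so that the unknown translations cancel is also theirs, and our estimates (2)–(4) correspond to three of their four contours. Pushing chords against a line, as in the Lemma below, is Blaschke's classical "shaking". Mixed areas have been used for lower bounds in Moser's worm problem; see [Kh] and the references there. No result of [BMP] is used.

## 2. Capacity and triangles

Let $h_Q(x)=\max_{y\in Q}\langle x,y\rangle$. Triangles are oriented and may be degenerate, so a segment traversed back and forth counts as a triangle. The *$Q$-length* of a triangle $\Delta$ with successive vertices $x,x',x''$ is
$$\ell_Q(\Delta)=h_Q(x'-x)+h_Q(x''-x')+h_Q(x-x'').$$
It does not change when $Q$ is translated, because the edge vectors sum to zero.

Like [BMP], we start from the standard formula for the capacity, valid for all planar convex bodies:
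$$c(K\times Q)=\min\{\ell_Q(\Delta):\ \text{no translate of the triangle }\Delta\text{ lies in }\operatorname{int}K\}. \tag{1}$$
This is [R1, Theorem 1.1] in the plane. It builds on [AO], [BB] and [ABKP].

Let $A$ be an invertible linear map and let $\lambda>0$. By (1), replacing $(K,Q)$ with $(\lambda A^{-\mathsf T}K,\ AQ+y)$ multiplies both sides of (V) by $\lambda^2$. So we may put $Q$ in any convenient affine position and assume that $c(K\times Q)=1$. We must then prove $|K|\,|Q|\ge\frac12$. We use only the following property of $K$.

> $(\ast)$ If $\ell_Q(\Delta)=1$, then $K$ contains a translate of $\Delta$ and a translate of $-\Delta$.

Indeed, by (1), $K$ contains a translate of $t\Delta$ for every $0<t<1$. By compactness it contains a translate of $\Delta$. The same applies to $-\Delta$, which has the same edge vectors as $\Delta$ when traversed backwards.

## 3. Quadrilaterals

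### The trapezoid rule

Fix a vector $d\ne0$, and call $\det(d,x)$ the *level* of the point $x$. For $t\ge0$, a *$t$-segment* is a translate of $[0,td]$ contained in $K$. In particular, a $0$-segment is a point of $K$. The level is constant on each $t$-segment. Let $W(t)$ be the largest difference between the levels of two $t$-segments, not necessarily distinct.

**Lemma.** *If $K$ contains a $1$-segment, then for every $s\in[0,1]$,*
$$2|K|\ \ge\ s\,W(0)+W(s)+(1-s)\,W(1).$$

*Proof.* After a linear map of determinant $1$, we may assume $d=(1,0)$, so the level of $x$ is $x_2$. Slide each horizontal chord of $K$ along its line until its left end lies on the vertical axis. The resulting set
$$K'=\{(t,x_2):\ t\ge0,\ x\in K,\ x+td\in K\}$$
has area $|K|$. It is convex, being a projection of a convex set of pairs $(t,x)$. Its vertical section at $t\in[0,1]$ is a segment of length $W(t)$. So $K'$ contains the two trapezoids spanned by its sections at $0,s$ and at $s,1$. Hence
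$$|K|\ \ge\ s\,\frac{W(0)+W(s)}2+(1-s)\,\frac{W(s)+W(1)}2. \qquad\blacksquare$$

### Proof of the Theorem for quadrilaterals

Choose three vertices of $Q$ that span a triangle of largest area. They are consecutive, and an affine map sends them, in order, to $(1,0),(0,0),(0,1)$. The fourth vertex $(p,q)$ satisfies $p,q>0$ and $p+q>1$ by convexity, and $p,q\le1$ by maximality. We have $|Q|=(p+q)/2$. Define $\alpha,\beta\in[0,1)$ by
$$\alpha p+q=1,\qquad p+\beta q=1.$$

Since $h_Q(x)=\max(0,\,x_1,\,x_2,\,px_1+qx_2)$, we have $h_Q(\alpha,1)=h_Q(1,\beta)=1$, and $h_Q$ vanishes on vectors pointing left or down. So the right triangles
$$S:\ (0,0)\to(\alpha,1)\to(0,1),\qquad\quad T:\ (0,0)\to(1,\beta)\to(1,0)$$
have $Q$-length $1$. By $(\ast)$, $K$ contains translates
$$a+S,\qquad a'-S,\qquad b+T,\qquad b'-T.$$
Put $u=a'-a$ and $v=b'-b$. We apply the Lemma along the three sides of $T$. Since $W(t)$ bounds a difference of levels taken in either order, the relative position of the four triangles does not matter.

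**Take $d=(1,0)$ and $s=\alpha$.**

- The points $a,a'$ give $W(0)\ge u_2$.
- The horizontal legs of $a+S$ and $a'-S$ have length $\alpha$ and levels $a_2+1$ and $a_2'-1$. They give $W(\alpha)\ge 2-u_2$.
- The horizontal legs of $b+T$ and $b'-T$ have length $1$ and levels $b_2$ and $b_2'$. They give $W(1)\ge v_2$.

Therefore
$$2|K|\ \ge\ 2-(1-\alpha)(u_2-v_2). \tag{2}$$

**Take $d=(0,1)$ and $s=\beta$.** In the same way, the points $b,b'$ and the vertical legs give $W(0)\ge v_1$, $W(\beta)\ge2-v_1$ and $W(1)\ge u_1$. Therefore
$$2|K|\ \ge\ 2-(1-\beta)(v_1-u_1). \tag{3}$$

**Take $d=(1,\beta)$ and $s=0$.** The level is now $x_2-\beta x_1$. The points $a,a'$ give $W(0)\ge u_2-\beta u_1$. The hypotenuses of $b+T$ and $b'-T$ pass through $b$ and $b'$, and give $W(1)\ge\beta v_1-v_2$. Therefore
$$2|K|\ \ge\ (u_2-v_2)+\beta(v_1-u_1). \tag{4}$$

Let $r=p+q-1>0$, so that $r=p(1-\alpha)=q(1-\beta)$. Add (2), (3) and (4) with the non-negative weights $p$, $\beta q$ and $r$. The terms in $u$ and $v$ cancel. Since $p+\beta q=1$, what remains is
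$$2(1+r)\,|K|\ \ge\ 2.$$
As $1+r=2|Q|$, this says $|K|\,|Q|\ge\frac12$. $\blacksquare$

## 4. The affinely regular hexagon

The *mixed area* $V(A,B)$ of planar compact convex sets is defined by
$$|A+B|=|A|+2V(A,B)+|B|.$$
It satisfies $V(A,A)=|A|$ and $V(-A,-B)=V(A,B)$. In each argument it is translation invariant, Minkowski additive, positively homogeneous and monotone under inclusion [S, §5.1]. In particular, if $P$ has a centre of symmetry, then $V(-A,P)=V(A,P)$, and so
$$V(A-A,P)=2V(A,P). \tag{5}$$

### Proof of the Theorem for the hexagon

Let $n_1=(1,0)$, $n_2=(0,1)$ and $n_3=(-1,-1)$. We may take
$$Q=\{y:\ |\langle n_i,y\rangle|\le\tfrac13,\ \ i=1,2,3\}.$$
Then $|Q|=\frac13$ and $h_Q(\pm n_i)=\frac13$. Let $T$ now be a triangle with edge vectors $n_1,n_2,n_3$. It has area $\frac12$, and $T-T=\operatorname{conv}\{\pm n_1,\pm n_2,\pm n_3\}$ has area $3$. Hence $V(T,-T)=1$.

The triangle $T$ and the three segments $[0,\frac32n_i]$, traversed back and forth, all have $Q$-length $1$. So $(\ast)$ gives two facts.

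- $K$ contains translates $a+T$ and $a'-T$. It therefore contains their convex hull $P$, which is symmetric about $(a+a')/2$.
- $K-K$ contains the points $\pm\frac32n_i$. It therefore contains $\frac32(T-T)$.

By monotonicity and (5),
$$|K|\ \ge\ V(K,P)=\tfrac12V(K-K,P)\ \ge\ \tfrac34V(T-T,P)=\tfrac32V(T,P)\ \ge\ \tfrac32V(T,-T)=\tfrac32. \tag{6}$$
Thus $|K|\,|Q|\ge\frac12$. This completes the proof of the Theorem. $\blacksquare$

## 5. Complements

### Sharpness

For each $Q$ in the Theorem we give a body $K_0$ of area $1/(2|Q|)$ whose interior contains a translate of every triangle $\Delta$ with $\ell_Q(\Delta)<1$. Then $c(K_0\times Q)\ge1$ by (1), so (V) is an equality. These extremal bodies are known; see [B], [R2] and [BMP].

*Quadrilateral.* Let $d_1,d_2$ be the diagonal vectors of $Q$, and put
$$K_0=\{x:\ 0\le\langle x,d_i\rangle\le1,\ \ i=1,2\}.$$
Its area is $1/|\det(d_1,d_2)|=1/(2|Q|)$. For any two vertices $x,x'$ of $\Delta$,
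$$\langle x-x',d_i\rangle\le h_Q(x-x')+h_Q(x'-x)\le\ell_Q(\Delta)<1 .$$
So a translate of $\Delta$ lies in $\operatorname{int}K_0$.

*Hexagon.* In the coordinates of Section 4, take the alternate vertices $w_1=\frac13(1,0)$, $w_2=\frac13(-1,1)$, $w_3=\frac13(0,-1)$ of $Q$. Put $m_i=w_i-w_{i+1}$, with indices modulo $3$. The triangle
$$K_0=\{x:\ \langle x,m_i\rangle\le\tfrac13,\ \ i=1,2,3\}=\operatorname{conv}\{-n_1,-n_2,-n_3\}$$
has area $\frac32$. Let $z_i$ be a vertex of $\Delta$ that maximizes $\langle\cdot,m_i\rangle$. Since $h_Q$ is a symmetric norm,
$$\sum_i\langle z_i,m_i\rangle=\sum_i\langle z_i-z_{i-1},w_i\rangle\le\sum_i h_Q(z_i-z_{i-1})\le\ell_Q(\Delta)<1.$$
The $m_i$ span the plane and sum to zero. So we can translate $\Delta$ to make the three maxima equal, without changing their sum. Each is then less than $\frac13$, and the translate lies in $\operatorname{int}K_0$.

### The covering versions

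Sections 3 and 4 use only that $K$ contains translates of the listed triangles and segments, which are the $Q$-normal triangles of [BMP]. Together with the examples above, they therefore also prove the covering statements [BMP, Theorems 5.1 and 7.2]: the least area of a convex translation cover for these triangles is $1/(2|Q|)$.

### Further hexagons

The chain (6) applies to some hexagons not covered by the Theorem. For $\varepsilon_1,\varepsilon_2,\varepsilon_3\in[0,\frac12]$, let
$$Q=\{y:\ \varepsilon_i-\tfrac23\le\langle n_i,y\rangle\le\tfrac13,\ \ i=1,2,3\}.$$
This is a triangle of area $\frac12$ with homothetic copies of ratios $\varepsilon_i$ cut from its corners, so $2|Q|=1-\sum_i\varepsilon_i^2$. We still have $\ell_Q(T)=1$, and now $h_Q(n_i)+h_Q(-n_i)=1-\varepsilon_i$.

When $c(K\times Q)=1$, property $(\ast)$ gives $K-K\supset\lambda(T-T)$ with $\lambda=1/(1-\min_i\varepsilon_i)$. The chain (6), with $\lambda$ in place of $\frac32$, gives $|K|\ge\lambda$. Hence (V) holds for every $K$ whenever
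$$\varepsilon_1^2+\varepsilon_2^2+\varepsilon_3^2\le\min(\varepsilon_1,\varepsilon_2,\varepsilon_3).$$
The affinely regular hexagon is the case $\varepsilon_1=\varepsilon_2=\varepsilon_3=\frac13$.
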